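# Translational packing is almost polynomially hard to approximate in dimension four

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider packing $n$ convex objects by translations into a container of minimum volume. The problem has a constant-factor approximation in the plane, and a polylogarithmic approximation was recently obtained in $\mathbb R^3$. We prove that in $\mathbb R^4$ it cannot be approximated within $n^{1/(\log\log n)^{O(1)}}$, even for congruent boxes, unless NP has randomized subexponential algorithms. We also answer the question of Alt, Cabello, Cheong, Park and Seiferth about unit balls of codimension two. These admit a constant-factor approximation in dimension at most four, and the same hardness holds for them in every dimension from five on.

## 1. Introduction

We are given $n$ convex objects in $\mathbb R^d$, with $d$ fixed. They must be translated into a container so that their relative interiors are disjoint, and the volume of the container is to be minimized. The container is an axis-parallel box, an arbitrary box, or an arbitrary convex body. Our results hold for all three types.

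**Previous results.**

- In the plane, Alt, de Berg and Knauer [2] gave a constant-factor approximation. Kurpisz and Suter [8] improved the factor for rectangular containers to $9.45$.
- If rotations are allowed, a constant factor is also possible in space [4].
- Alt, Cabello, Cheong, Park and Seiferth [3] obtained a constant factor in every dimension for unit balls of codimension one. They left open unit balls of codimension two, arbitrarily oriented boxes, and convex polyhedra.
- For convex polyhedra in $\mathbb R^3$ and axis-parallel containers, Aamand, Abrahamsen and Bartlmae [1] recently obtained ratio $n^{o(1)}$ from the Wang–Zahl Kakeya theorem. Using a tube estimate announced by OpenAI, they obtain $O(\log^{69}n)$.

The exact problem is NP-hard [4], and the variant for nonconvex star-shaped polygons is APX-hard [5]. I know of no previous superconstant hardness for convex objects in any fixed dimension.

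**Theorem 1.** There is an absolute constant $C$ such that the following holds for every fixed $d\ge4$, even when the objects are congruent rectangular boxes.

1. Unless $\mathrm{NP}\subseteq\bigcap_{\varepsilon>0}\mathrm{BPTIME}(2^{n^\varepsilon})$, no randomized polynomial-time algorithm approximates the minimum volume within $n^{1/(\log\log n)^C}$.
2. Unless $\mathrm{NP}\subseteq\mathrm{BPTIME}(2^{\operatorname{polylog}n})$, no such algorithm achieves $2^{(\log n)^{1-\varepsilon}}$, for any fixed $\varepsilon>0$.

**Theorem 2.** For $(d-2)$-dimensional unit balls in $\mathbb R^d$, both hardness statements hold when $d\ge5$. When $d\le4$ there is a polynomial-time constant-factor approximation. More generally, there is one for $k$-dimensional unit balls whenever $2k\le d$.

Under these assumptions, the polylogarithmic guarantee of [1] does not extend to one more dimension, and the constant factor of [3] does not extend to one more codimension. Whether a constant factor is possible in $\mathbb R^3$ remains open.

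**Idea of the proof.** Two generic 2-planes through a point of $\mathbb R^4$ meet only at that point. So 2-dimensional disks can be packed by putting their planes through a common apex and moving the disks away from it. Our main tool is a converse. For suitably random directions, every packing of $N$ disks in small volume has a large part of this form, up to an error close to $1/N$. The remaining freedom amounts to colouring a family of lines in $\mathbb R^3$, and we show that this colouring problem is hard.

**Conventions.** The symbol $\Delta$ denotes the difference of a quantity between the two objects under discussion. We write $X\lesssim Y$ for $X=O(Y)$. Constants are absolute, except in Section 3, where they may depend on $d$. All size parameters are assumed sufficiently large. For matrices, $|\cdot|$ is the Frobenius norm and $\|\cdot\|$ the operator norm.

We use four published results.

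- **(T1)** [6] For some $\varepsilon_0>0$, it is NP-hard to distinguish 3-colourable 5-regular graphs from *far* ones, in which every 3-colouring leaves at least an $\varepsilon_0$ fraction of the edges monochromatic.
- **(T2)** [9] If a two-prover game has bounded answer sets and value bounded away from 1, its $r$-fold parallel repetition has value $2^{-\Omega(r)}$.
- **(T3)** [11] For independent positive semidefinite $k\times k$ matrices $Y_j$,
$$\mathbb E\Big\|\sum Y_j\Big\|\lesssim\Big\|\sum\mathbb EY_j\Big\|+\log(2k)\,\mathbb E\max_j\|Y_j\|.$$
- **(T4)** [10] A convex body $\mathcal C\subset\mathbb R^d$ satisfies $\operatorname{vol}(\mathcal C-\mathcal C)\le\binom{2d}{d}\operatorname{vol}\mathcal C$.

## 2. The two main propositions

Write a line in $\mathbb R^3$ as $\{(\lambda,Q+\lambda s):\lambda\in\mathbb R\}$ with $Q,s\in\mathbb R^2$, and call $s$ its *slope*. A family of lines is *$\Lambda$-thin* if there is a unit vector $u\in\mathbb R^2$ such that any two of its lines that meet satisfy $|u\cdot\Delta s|\ge|\Delta s|/\Lambda$.

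**Proposition A (hard families of lines).** Fix a sufficiently small $\varepsilon>0$. Given a 5-regular graph $G$ on $\nu$ vertices and a large integer $r$, put $q=6^r$ and $\Lambda=2^{\varepsilon r}$. In randomized time $\nu^{O(r)}$ one can construct $m$ rational lines with $|Q_i|,|s_i|\le4$, and an integer $D$, such that with probability at least $0.9$ we have $q^4\nu^r\le m\le D\le\nu^{O(r)}$ and the following hold.

- **(a)** Any two lines have $|\Delta s|\ge1/D$. Either $|\det(\Delta Q,\Delta s)|\ge1/D$, or they meet at a point with $0\le\lambda\le2$.
- **(b)** If $G$ is 3-colourable, the lines can be $q$-coloured so that meeting lines of the same colour satisfy $|\Delta s_2|\le3|\Delta s_1|$. Here the subscripts denote coordinates.
- **(c)** If $G$ is far, every $\Lambda$-thin subfamily has fewer than $m/(q\Lambda)$ lines.

**Proposition B (rigidity).** There are constants $c_0,C_0>0$ with the following property. Let $A_1,\dots,A_m$ be $2\times2$ matrices of norm at most $6$, at mutual distance at least $1/D$, where $m\le D$. Put $M=D^{40}$ and $N=Mm$. Choose $B_1,\dots,B_M$ independently and uniformly from the grid of mesh $N^{-10}$ in $[0,1)^{2\times2}$, and put $A_{gi}=B_g+A_i$. With probability at least $0.9$, both statements below hold.

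**(i)** At least $N/2$ indices $(g,i)$ are *isolated*, meaning that $|\det(A_{gi}-A_{g'j})|\ge c_0/N$ for all $g'\ne g$ and all $j$.

**(ii)** Let $0<\vartheta\le1/2$, $R=N^\vartheta$ and $L=N^{\vartheta^{C_0}}$, and assume $L\ge(\log N)^{C_0}$. Let $\Gamma$ be any nonempty finite set. For each $p=(g,i,a)\in\mathcal I=[M]\times[m]\times\Gamma$, let $A_p$ be within $1/N$ of $A_{gi}$. Suppose $S\subseteq\mathcal I$ has density at least $1/L$, and the disks
$$\{(t,\,x_p+A_pt):t\in\mathbb R^2,\ |t|\le1\},\qquad p\in S,$$
are pairwise disjoint, where $|x_p|\le L$. Then there are $o,w\in\mathbb R^2$ with $|w|\le R$ such that
$$|x_p-o-A_pw|\le R/N$$
on a subset of $S$ of density at least $1/R$ in $\mathcal I$.

The conclusion of (ii) says that the planes of these disks pass within $R/N$ of the point $(-w,o)$.

## 3. Proof of the theorems

### The instances

Take the lines of Proposition A, and let $A_i$ have rows $q^{-4}Q_i$ and $s_i$. Apply Proposition B with $R=\Lambda^{1/3}$. Then
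$$\log N=\Theta(r\log\nu),\qquad\vartheta=\Theta(1/\log\nu).$$
We will take $r\ge(\log\nu)^{C_0+1}$, which ensures $L\ge(\log N)^{C_0}$.

Put $\tau=c/(qN)$ for a small constant $c>0$. Let $t$ range over $[-2,2]^2$ and $t'$ over $[-2,2]^{d-4}$. For each isolated $(g,i)$, the *thick instance* contains
$$K_{gi}=\{(t,t',A_{gi}t+\xi):\xi\in[-\tau,\tau]^2\}.$$
For this instance we set $\Gamma=\{0\}$.

For $d\ge5$, put $\rho=q^{-2}$ and let $\Gamma$ be the grid of mesh $\rho$ in $[0,1/6]^3$. For each isolated $(g,i)$ and each $a\in\Gamma$, the *flat instance* contains
$$F_{gia}=\big\{\big(t,\ t',\ A_{gi}t+(\tau\,a\cdot(t,t'_1),\,0)\big)\big\}\subset K_{gi}.$$
To each instance add two objects of the same form, with matrices $\pm10I$ and $a=0$.

Suppose that each centred object is replaced by one lying between two fixed positive multiples of it. By scaling packings, the optimum changes by only a constant factor. We may therefore replace the flat objects by the unit balls of their linear spans. Similarly, we may replace the thick objects by boxes of size $1\times\dots\times1\times\tau\times\tau$. A rational orthonormal frame accurate to $\tau/100$ suffices for this, and can be computed as a product of rational reflections. So it is enough to analyse the two instances above.

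### If $G$ is 3-colourable, a cube of constant size suffices

Let $\chi(i)\in[q]$ be the colouring from A(b). Translate $K_{gi}$ in the last two coordinates by $A_{gi}(10,0)^T+(10\tau\chi(i),0)^T$. If two of the translated objects had a common point, we would have
$$\Delta A\,z+(10\tau\Delta\chi,0)^T\in[-2\tau,2\tau]^2\quad\text{for some }z\in[8,12]\times[-2,2].\tag{1}$$

If they have different $g$, or their lines do not meet, then $|\det\Delta A|\gtrsim1/N$. Hence $|\Delta Az|\gtrsim1/N$, which contradicts (1) for small $c$.

Otherwise $(1,\lambda q^{-4})\Delta A=0$ for some $\lambda\in[0,2]$. Applying this functional to (1) gives $\Delta\chi=0$. By A(b),
$$|\Delta s\cdot z|\ge2|\Delta s_1|\ge1/(2D),$$
which contradicts the second coordinate of (1).

So the translated thick objects are disjoint. The flat objects $F_{gia}$ fit disjointly inside $K_{gi}$ after shifts by distinct amounts in $[0,\tau]$ in the last coordinate. The two extra objects need only constant additional room.

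### If $G$ is far, every convex container has volume $\Omega(L)$

Let $\mathcal C$ be a container of volume $V$. Because of the extra objects, $\mathcal C-\mathcal C$ contains a ball of constant radius. By (T4), $\mathcal C$ meets only $O(V)$ grid cubes of side $1/2$.

Suppose $V$ is at most a small constant times $L$. Then one cube contains the centres of a set of objects of density at least $1/L$ in $\mathcal I$. Move the origin into that cube. The central flats of these objects, sliced at $t'=0$, give disjoint disks as in B(ii).

We obtain $o,w$ and a set $S'$ of density at least $1/R$ on which
$$e_p:=x_p-o-A_{gi}w\quad\text{satisfies}\quad|e_p|\le2R/N.$$
Let $\varphi_p$ be the first coordinate of $e_p/\tau$, so that $|\varphi_p|=O(qR)$. Choose a unit vector $u$ with $w=|w|u$.

Say that two lines *clash* if they meet and $|u\cdot\Delta s|<|\Delta s|/\Lambda$. By A(c) and $\Lambda=R^3$, we reach a contradiction if we find $\Omega(m/(qR^2))$ lines with no clash.

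Consider two objects of $S'$ with the same $g$ whose lines clash. Their central flats are graphs of $\mathbb R^2$-valued functions of $(t,t')$. The second coordinate of the difference of these functions is $\Delta s\cdot(t+w)+\Delta e_2$. It vanishes on a line in the $t$-plane that is perpendicular to $\Delta s$, at distance at most $R/\Lambda+4RD/N=o(1)$ from the origin. This line is almost parallel to $u$, so on its chord in the unit disk, $u\cdot t$ takes every value in $[-1/4,1/4]$.

On this chord the relation $\Delta Q=-\lambda\Delta s$ shows that the first coordinate of the difference is
$$\Delta e_1+\lambda q^{-4}\Delta e_2+\tau\Delta a\cdot(t,t_1')=\tau\big(\Delta\varphi+\Delta a\cdot(t,t'_1)+O(\rho)\big).\tag{2}$$

**Thick instance.** By (2), two such objects overlap if $|\Delta\varphi|\le1$. Some $g$ has at least $m/R$ objects in $S'$. Among them, $\Omega(m/(qR^2))$ have $\varphi$ in a common unit interval. Their lines have no clash, as required.

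**Flat instance.** Partition $\Gamma$ into $O(1/\rho)$ slabs of width $\rho$, according to the component of $(a_1,a_2)$ perpendicular to $u$. For some $g$ and some slab, $S'$ contains $\Omega(m/(R\rho^2))$ objects. Keep only these.

Expression (2) cannot vanish on the chord with $|t'_1|\le1$. By the intermediate value theorem, kept objects whose lines clash therefore satisfy
$$|\Delta a|\le C_1(|\Delta\varphi|+\rho)\tag{3}$$
for a constant $C_1\ge1$.

Consider the dyadic intervals of lengths $2^j\rho$, $j\ge0$. Say that line $i$ *owns* such an interval $J$ if two of its objects have $\varphi\in J$ and $|\Delta a|>4C_1|J|$. By (3), a line that clashes with $i$ then has no object with $\varphi\in J$. Let $E_i$ be the union of the intervals owned by $i$. Since intersecting dyadic intervals are nested, clashing lines have disjoint sets $E_i$.

If $i$ does not own $J$, only $O(|J|^2/\rho^2)$ of its objects have $\varphi\in J$, because their parameters $a$ lie in one slab. Apply this to the parents of the maximal owned intervals, and to the $O(qR/\rho)$ unowned intervals of length $\rho$. Owned intervals have length at most 1, so line $i$ has $O(|E_i|/\rho^2+qR/\rho)$ objects.

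Summing over $i$ and using $qR\rho=o(1/R)$ gives $\sum_i|E_i|\gtrsim m/R$. All the $E_i$ lie in one interval of length $O(qR)$. So some point belongs to $\Omega(m/(qR^2))$ of them, and the corresponding lines have no clash.

### Choice of $r$

The number $n$ of objects satisfies $\log n=\Theta(\log N)$. The gap is $\Omega(L)$, where
$$\log L\gtrsim\frac{\log n}{(\log\nu)^{C_0}}.$$

Take $r=\lceil\nu^\alpha\rceil$ with $\alpha>0$ arbitrarily small. The reduction runs in time $2^{O(\nu^\alpha\log\nu)}$, and the gap exceeds $n^{1/(\log\log n)^{C_0+1}}$.

Alternatively, take $r=\lceil(\log\nu)^k\rceil$ with $k$ large. The time is quasipolynomial, and $\log L\gtrsim(\log n)^{1-C_0/(k+1)}$.

Together with (T1), these two choices prove all the hardness claims.

### The algorithm for $2k\le d$

Let $K$ be the convex hull of the balls when they are centred at the origin. Assume $K$ is full-dimensional. Otherwise the construction below gives arbitrarily small volume.

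Every container $\mathcal C$ satisfies $K\subseteq\mathcal C-\mathcal C$, and $\mathcal C-\mathcal C$ is a container of the same type. A smallest container for $K$ can be approximated within a constant factor, using its coordinate extents or an approximate John ellipsoid. By (T4), it remains to pack the balls into $5K$.

Move each ball a distance between 2 and 3 within its own linear span. Two balls whose spans meet only in $0$ are now at positive distance. For every other pair, the two spans lie in a common proper subspace, since $2k\le d$. Choose a sufficiently short vector $\xi$ outside these $O(n^2)$ subspaces, and shift ball $i$ by $i\xi$. This separates all pairs, and polynomial precision suffices. ∎

## 4. Proof of Proposition B

Densities refer to $\mathcal I$ or $\mathcal I^2$. For a pair of indices, $\sigma_1\ge\sigma_2$ are the singular values of $\Delta A$.

### 4.1 Pseudorandomness

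Let $B$ be uniform in $[0,1]^{2\times2}$ and let $A$ be fixed. Then $\det(B+A)$ has a bounded probability density. Indeed, given the first row $v$ of $B+A$, the density is $O(1/|v|)$, and $\mathbb E\,1/|v|=O(1)$. Bounds of this kind transfer to the grid by enlarging intervals by $O(N^{-10})$. Hence an index fails to be isolated with probability $O(c_0)$. Markov's inequality gives (i) with probability $0.95$.

For (ii), define the scales
$$H_k=N^{0.95(1-10^{-4})^k},\qquad\eta_k=H_k/N,\qquad\delta_k=H_k^{-1/50},\qquad\gamma_k=\delta_k^{1/100}.$$
Then $\eta_{k+1}=\eta_k\sqrt{\gamma_k}$.

**Lemma 3.** With probability $1-o(1)$, the following hold for every choice of $\Gamma$ and $(A_p)$.

- **(P1)** Every cube of side $\delta\ge N^{-1/10}$ contains an $O(\delta^4)$ fraction of the $A_p$.
- **(P2)** Suppose $H_k\ge(\log N)^{1000}$, and drop the subscript $k$. Let $X,Y\subseteq\mathcal I$, and suppose the pairs in $X\times Y$ with $\sigma_2\le8\delta$ have density at least $\delta^{6/5}$. Then for every real $\beta$ with $|\beta|\le1/\gamma$, some pair in $X\times Y$ has $|\det\Delta A-\eta\beta|\le2\eta\gamma$.

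*Proof.* (P1) follows from Chernoff's bound for the number of $B_g$ in each grid cube of side $N^{-1/10}$.

For (P2), put $h=\eta\gamma$. Cover $[-\eta/\gamma,\eta/\gamma]$ by $O(\gamma^{-2})$ intervals of length $h$, and fix one of them, $J$. Let $I=[-C\delta,C\delta]$ for a large constant $C$. Then $J\subset I$, $h\ge1/(\delta N)$ and $\delta\ge1/D$. Put
$$\psi=\frac{1_J}{h}-\frac{1_I}{|I|},\qquad Z(B,B')_{ij}=\psi(d_{ij}),\qquad d_{ij}=\det(B+A_i-B'-A_j).$$

We make one modification when $h\le M^{-1/2}$. Call the $m\times m$ block $Z(B,B')$ *crowded* if some row or column has two entries with $d_{ij}\in J$. In crowded blocks, omit the term $1_J/h$.

Every absolute row or column sum of a block is now at most
$$b=O(1/h+m\sqrt M+m/\delta)=O(\delta N).$$
Its expectation over either $B$ or $B'$ is $O(m)$.

*The mean operator.* Let $\Omega$ be the grid with its uniform measure, and let $\Phi$ be the operator on $L^2(\Omega;\mathbb R^m)$ with kernel $Z$. We claim that
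$$\|\Phi\|\lesssim m\sqrt\delta.\tag{4}$$

First consider the continuous, unmodified kernel. The determinant is a nondegenerate quadratic form on $\mathbb R^4$. Up to unimodular factors in $B$ and in $B'$, the kernel $e^{i\xi\det(B-B'+A)}$ is therefore that of a rescaled Fourier transform. By Plancherel's theorem, its operator norm on the unit cube is $O(\min(1,\xi^{-2}))$. Since $\int\psi=0$, we have
$$|\hat\psi(\xi)|\lesssim\min(1,\delta|\xi|)\le\sqrt{\delta|\xi|}.$$
Fourier inversion bounds the operator of each entry by $O(\sqrt\delta)$, and hence the whole operator by $O(m\sqrt\delta)$. Rounding to the grid changes the kernel by $O(mh^{-1}N^{-5})$ in Hilbert–Schmidt norm, which is negligible.

Now consider crowding. For $j\ne j'$, the difference $d_{ij}-d_{ij'}$ is affine in $B$, with gradient of norm at least $1/D$. So the event $d_{ij},d_{ij'}\in J$ confines $B$ to a slab of width $O(Dh)$. The multiples of rotation matrices form a 2-plane, so this slab is parallel to a unit matrix of determinant $1/2$. Along that direction $d_{ij}$ is quadratic with leading coefficient $1/2$, and it lies in $J$ on a set of length $O(\sqrt h)$.

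The same argument applies to columns and to $B'$. With either variable fixed, a block is thus crowded with probability $O(m^3Dh^{3/2})$. By Schur's test, the modification has norm $O(m^4D\sqrt h)=O(mD^{-6})$. This proves (4).

*Sampling.* Let $\tilde Z$ be the $N\times N$ matrix with blocks $Z(B_g,B_{g'})$ for $g\ne g'$ and zero diagonal blocks. Split $[M]$ randomly into two parts, and keep only the rows from the first part and the columns from the second. The average of the resulting matrices is $\tilde Z/4$. So it suffices to bound the matrix $T$ obtained from one fixed split.

Given the column variables, the block rows $T_g$ are independent. Schur's test and the scalar Chernoff bound give
$$\mathbb E\max_g\|T_g\|^2\lesssim b(N+b\log N)\lesssim bN.$$
Define $U_{g'}:\mathbb R^m\to L^2(\Omega;\mathbb R^m)$ by $U_{g'}y=Z(\cdot,B_{g'})y$. Then
$$\|\mathbb E_{B_g}T_g^*T_g\|=\Big\|\sum_{g'}U_{g'}U_{g'}^*\Big\|,\qquad\|U_{g'}\|^2\lesssim bm,\qquad\mathbb EU_{g'}U_{g'}^*=\Phi\Phi^*.$$
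Apply (T3) first to $\sum T_g^*T_g$ and then to $\sum U_{g'}U_{g'}^*$. This gives
$$\mathbb E\|T\|^2\lesssim M^2\|\Phi\|^2+bN\log N\lesssim N^2\delta\log N.$$
Thus $\|\tilde Z\|\le N\delta^{1/4}$ except with probability $O(\delta^{1/4}\log N)$. Since $\delta\le(\log N)^{-20}$, we can take a union bound over all $J$ and the $O(\log\log N)$ values of $k$.

*Conclusion.* Project $X$ and $Y$ to sets $\bar X,\bar Y\subseteq[M]\times[m]$. At least $\delta^{6/5}N^2$ pairs in $\bar X\times\bar Y$ have determinant in $I$. If none had determinant in $J$, their number would be at most
$$|I|\,|1_{\bar X}^T\tilde Z1_{\bar Y}|+Mm^2\lesssim\delta^{5/4}N^2,$$
a contradiction. Choose $J$ containing $\eta\beta$, and lift the resulting pair to $X\times Y$. Its determinant changes by $O(1/N)$, which is less than $h$. ∎

From now on assume (P1) and (P2). In the next two lemmas, $L$ is any large number and $\delta\ge N^{-1/10}$.

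### 4.2 Counting close pairs

**Lemma 4.** Let $S$ have density at least $1/L$, let $|x_p|\le L$, and let $\delta\le L^{-3}$. Let $\mathcal B\subset\mathbb R^2$ be a disk of radius $1/4$ whose centre has norm at most $2L$. Call a pair in $S$ *close* if $|\Delta x+\Delta At|\le2\delta$ for some $t\in\mathcal B$. If all close pairs have $\sigma_2\le8\delta$, then the close pairs with $\sigma_1\ge L^{-3}$ have density $\Omega(\delta L^{-7})$.

*Proof.* Weight each pair by the area of its set of witnesses $t$. For each $t$, the points $x_p+A_pt$ occupy $O(L^2/\delta^2)$ squares of side $\delta$. By Cauchy–Schwarz, the weighted density of close pairs is $\Omega(\delta^2L^{-4})$.

For $\ell\ge\delta$, the matrices with $\sigma_1\le\ell$ and $\sigma_2\le8\delta$ lie near the three-dimensional cone of singular matrices. They are covered by $O(\ell^3/\delta^3)$ cubes of side $\delta$. By (P1), the corresponding pairs have density $O(\ell^3\delta)$.

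Each pair has weight $O(\min(1,\delta/\sigma_1))$. Summing over dyadic $\ell$, the pairs with $\sigma_1<L^{-3}$ contribute only $O(\delta^2L^{-6})$. Every other pair has weight $O(\delta L^3)$, which gives the claim. ∎

### 4.3 From pairwise agreement to a common apex

The next lemma is a real, approximate analogue of the low-agreement line tests used in PCP constructions.

**Lemma 5.** Let $\delta\le\zeta$, and let $y_p\in\mathbb R^2$ satisfy $|y_p|\le L$ for $p\in S$. Suppose a set of pairs in $S$ has density at least $\delta/L$, and each of these pairs admits a unit vector $u$ with
$$|u^T\Delta A|\le8\delta,\qquad|u\cdot\Delta y|\le\zeta.$$
Then there are $o,w$ with $|w|\le L^{O(1)}$ such that $|y_p-o-A_pw|\le L^{O(1)}\zeta$ on a subset of $S$ of density $L^{-O(1)}$.

*Proof.* In this proof, "substantial" means at least $L^{-O(1)}$, and $\approx$ means equality up to $L^{O(1)}\zeta$. After possibly exchanging the two rows, half of the pairs have $u$ parallel to $(1,\lambda)$ for some $|\lambda|\le1$.

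*Step 1: a function on $\mathbb R^3$.* A *line* is a pair $(p,A)$, where $p\in S$ and $A$ lies in the cube of side $\delta$ centred at $A_p$. We measure lines by density in $p$ times normalized volume in $A$. By (P1), the marginal of $A$ has bounded Lebesgue density. The line passes through the points $(\lambda,(1,\lambda)A)$ for $|\lambda|\le1$, and carries the value $(1,\lambda)\cdot y_p$ there. Its slope is the second row of $A$.

For a point $z=(\lambda,z')$, list in a fixed order all $p'\in S$ with $|(1,\lambda)A_{p'}-z'|\le C\delta$, where $C$ is a large constant. By (P1), the list has $O(\delta^2|\mathcal I|)$ members.

Each pair $(p,p')$ in our half gives an interval of $\lambda$ of length $\delta$. On it, $p'$ is listed at the corresponding point of every line $(p,A)$, and $(1,\lambda)\cdot\Delta y\approx0$. Such triples $(\text{line},\lambda,p')$ have measure $\Omega(\delta^2/L)$.

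Choose the list position that accounts for most triples. Define $f(z)=(1,\lambda)\cdot y_{p'}$, where $p'$ occupies that position at $z$, and put $f(z)=0$ if there is none. We obtain a set $E_0$ of incidences $(\text{line},\lambda)$, of measure $\Omega(1/L)$, at which the value of the line is $\approx f$.

*Step 2: pruning.* For a set of incidences, the degree of a line is the measure of its set of $\lambda$. The degree of a point is the density of the induced measure on $\mathbb R^3$, obtained by integrating over slopes. Point degrees are $O(1)$, and all points lie in a bounded region.

Put $\epsilon=c/L$ with $c$ small. Let $U_k$ be the set of points of $E_k$-degree at least $\epsilon$. Let $E_{k+1}$ consist of the incidences of $E_k$ whose line and point both have $E_k$-degree at least $\epsilon$. Each round loses measure $O(\epsilon)$. So $E_7$ and $U_6$ have substantial measure.

*Step 3: a walk.* Fix $z\in U_{k+2}$. The lines with an $E_{k+2}$-incidence at $z$ have slopes filling area $\Omega(\epsilon)$. Each has $E_{k+1}$-degree at least $\epsilon$, and the points of those incidences lie in $U_k$.

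On such a line choose two of these points, $b$ and $z^+$, so that the first coordinates of $z,b,z^+$ are pairwise at least $\epsilon/10$ apart. Write $z^+=(1-t)z+tb$. Then $|t|\lesssim L$, $|1-t|\gtrsim1/L$, and
$$f(z^+)\approx(1-t)f(z)+tf(b).$$
The map $(\text{slope},\lambda_b,\lambda_{z^+})\mapsto(b,t)$ is injective, with Jacobian $|\lambda_b-\lambda_z|$. So the available $(b,t)$ have substantial measure.

Start at $b_0\in U_6$ and take three such steps. We get a substantial set of tuples $(b_0,b_1,b_2,b_3,t_1,t_2,t_3)$, each ending in $U_0$. The quadruples spanning a tetrahedron of volume less than $v$ have measure $O(v^{1/3})$. Hence we can fix $b_0,\dots,b_3$, spanning a substantial volume, for which the set of $(t_1,t_2,t_3)$ is substantial.

The endpoint is an injective function of $(t_1,t_2,t_3)$. Its Jacobian is $6|1-t_2||1-t_3|^2$ times the volume of the tetrahedron. So the endpoints form a substantial set $U\subseteq U_0$.

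On $U$ we have $f\approx F$, where $F$ is the affine function interpolating $f$ at $b_0,\dots,b_3$. Write $F(\lambda,z')=o_1+\lambda o_2+z'\cdot w$. Its coefficients are at most $L^{O(1)}$.

*Step 4: back to lines.* Since $U\subseteq U_0$, the $E_0$-incidences at $U$ have substantial measure. So a substantial set of lines have two such incidences whose values of $\lambda$ differ substantially. At both of them, $(1,\lambda)\cdot(y_p-o-Aw)\approx0$. It follows that $y_p\approx o+Aw\approx o+A_pw$. ∎

### 4.4 Proof of B(ii)

We construct subsets $S_k\subseteq S$ of density at least $1/L_k$ on which
$$|x_p-o_k-A_pw_k|\le\eta_k,\qquad|w_k|\le L_k,\tag{5}$$
where $L_0=L^C$ and $L_{k+1}=L_k^C$ for an absolute constant $C$.

We stop as soon as $H_k\le R$. This takes $O(\log(1/\vartheta))$ steps, so $L_k\le L^{\vartheta^{-O(1)}}$ throughout. By choosing $C_0$ large, we make every $L_k$ smaller than any prescribed fixed power of $R$. This justifies the comparisons with $\delta_k$ and $\gamma_k$ below. At the last step, (5) is the desired conclusion.

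*Start.* Take $\delta=N^{-1/10}$, and centre $\mathcal B$ at the origin. If a close pair had $\sigma_2>8\delta$, moving $t$ by at most $1/4$ would make the two disks meet. So Lemma 4 applies.

For a close pair, the left singular vector $u$ belonging to $\sigma_2$ satisfies $|u^T\Delta A|\le8\delta$ and $|u\cdot\Delta x|\le4\delta$. Lemma 5, with $L^8$ in place of $L$, gives (5) with error $L^{O(1)}\delta\le N^{-1/20}=\eta_0$.

*Step.* Drop the subscript $k$, and write $x_p=o+A_pw+\eta y_p$ with $|y_p|\le1$. Disjointness says that every pair of distinct indices satisfies
$$\Delta Az+\eta\Delta y\ne0\quad\text{whenever }|z-w|\le1.\tag{6}$$

Choose a disk $\mathcal B$ of radius $1/4$ on which $|z|\ge1/4$ and $|z-w|\le3/4$. Apply Lemma 4 with all positions set to zero. Its hypothesis holds because $|z|\ge1/4$. We get a set of pairs of density $\Omega(\delta L^{-7})$, each with $\sigma_1\ge L^{-3}$, $\sigma_2\le8\delta$, and $|\Delta Az|\le2\delta$ for some $z\in\mathcal B$.

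For such a pair, let $u$ and $v$ be the left and right singular vectors belonging to $\sigma_2$. Then $z$ is within $2L^3\delta$ of a multiple of $v$. The adjugate matrix is $\operatorname{adj}(\Delta A)=\pm\sigma_1vu^T+O(\delta)$. Consequently
$$\operatorname{adj}(\Delta A)\Delta y=\beta z+O(L^3\delta),\qquad L^{-4}|u\cdot\Delta y|\lesssim|\beta|\lesssim1.\tag{7}$$
Call the pair *bad* if $|u\cdot\Delta y|>L^6\gamma$. In that case $|\beta|\gtrsim L^2\gamma$.

Partition the indices into $O(\gamma^{-6})$ classes by rounding $(A_p,y_p)$ to precision $\gamma$. Suppose the bad pairs between two classes $X,Y$ have density at least $\delta^{6/5}$. Fix one of these pairs, with its $z$ and $\beta$. By (P2), some pair in $X\times Y$, which we denote with primes, has
$$\det\Delta A'=-\eta(\beta+O(\gamma))\ne0.$$
By (7) and the definition of the classes, $\operatorname{adj}(\Delta A')\Delta y'=\beta z+O(\gamma)$. The solution of $\Delta A'z'+\eta\Delta y'=0$ is therefore
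$$z'=\frac{\beta z+O(\gamma)}{\beta+O(\gamma)}=z+O(1/L).$$
This contradicts (6).

Thus the bad pairs have total density $O(\gamma^{-12}\delta^{6/5})=O(\delta^{1.08})$, which is negligible compared with $\delta L^{-7}$. Apply Lemma 5 to the remaining pairs, with $L^8$ in place of $L$ and $\zeta=L^6\gamma$. On a set of density $L^{-O(1)}$ we obtain
$$|y_p-o'-A_pw'|\le L^{O(1)}\gamma\le\sqrt\gamma.$$
Setting $o_{k+1}=o+\eta o'$ and $w_{k+1}=w+\eta w'$ gives (5) for $k+1$. ∎

## 5. Proof of Proposition A

Apart from the notation in the proposition, notation in this section is local.

### 5.1 The game

We use the repeated colouring game of [6], whose use of symmetric labellings goes back to Feige and Kilian [7].

The question $u$ is a uniformly random $r$-tuple of edges of $G$. The question $v$ consists of an independent random endpoint of each of these edges. A label $\alpha$ of $u$ properly colours each of its $r$ edges separately, so $u$ has $q=6^r$ labels. Such a label induces a label $\pi_{uv}(\alpha)\in[3]^r$ of $v$. The provers win if their labels agree under $\pi_{uv}$.

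If $G$ is far, then by (T2) the value is at most $2^{-c_1r}$ for an absolute constant $c_1>0$.

If $G$ is 3-colourable, permute the three colours separately in each coordinate. This gives $q$ perfect strategies. Each pair $(u,\alpha)$ occurs in exactly one of them, whose number we call $c(u,\alpha)\in[q]$.

### 5.2 The construction

Let $H$ be the power of 3 in $[\Lambda^8,3\Lambda^8)$, and put
$$T=q^{10},\quad\sigma=T^{-10},\quad\epsilon_1=T^{-20},\quad\epsilon_2=T^{-30},\quad W=\frac{\nu^r}{\epsilon_1\epsilon_2^2}.$$
Let $\mathcal H$ be a pairwise independent family of $9^r$ maps from $[3]^r$ to $\{0,\frac1H,\dots,\frac{H-1}H\}^2$. For example, take the affine maps of $\mathbb F_{3^r}$ followed by a fixed balanced map.

A *sample* consists of questions $(u,v)$ and independent uniform choices of
$$\alpha,\quad\kappa\in[q]^2,\quad\theta\in\{\tfrac1T,\tfrac2T,\dots,1\},\quad h\in\mathcal H,\quad Q\in[0,1]^2,\quad\lambda\in[1,2],\quad j\in[1/(T\epsilon_2)].$$
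For a sample, define
$$\beta=\pi_{uv}(\alpha),\qquad s_{\kappa\theta}=\frac{\kappa+(\theta,\theta^2)/10}{q},\qquad s^*=s_{\kappa\theta}+\sigma h(\beta),\qquad P=(\lambda,Q+\lambda s^*).$$

Partition $[1,2]\times[0,5]^2$ into cells of size $\epsilon_2\times\epsilon_1\times\epsilon_2$, and $[0,1]^2$ into cells of size $\epsilon_1\times\epsilon_2$. The sample joins

- the *left vertex* $(u,\alpha,\text{cell of }P)$, and
- the *right vertex* $(v,\kappa,\theta,h,j,\text{cell of }Q)$.

There are $(25\cdot15^r+324^r)W\le q^4W$ vertices. A sample uses any given vertex with probability at most $1/W$. For left vertices, this also holds conditionally on $\theta$.

Draw $m_0=q^8W$ independent samples. Only the cells of $P$ and $Q$ are needed, so $O(\log m_0)$ bits per real variable reproduce the distribution with negligible error.

Give each vertex an independent random position in its cell, chosen from a grid with $m_0^3$ values per coordinate. Right vertices are placed in the plane $\lambda=0$. The line of a sample is the line through its two vertices. Its slope is
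$$s=s^*+(O(\epsilon_1),O(\epsilon_2)).\tag{8}$$

Delete both samples of every pair that

- shares a left vertex and has the same $\theta$, or
- shares only a right vertex and has $|\Delta s_1|\le T\epsilon_2$.

The first rule also removes repeated edges. Each sample is deleted with probability $O(q^8(1/T+T\epsilon_2/\epsilon_1))=o(1)$. So with probability $1-o(1)$, the number $m$ of remaining lines is at least $m_0/2$.

**Proof of (a).** Remaining lines with a common vertex have $|\Delta s|\ge\epsilon_2$. For two samples with four distinct vertices, coplanarity is the vanishing of a nonzero polynomial of degree at most three in the positions. By the Schwartz–Zippel lemma and a union bound, with probability $1-o(1)$ no such pair is coplanar. Their determinants $\det(\Delta Q,\Delta s)$ are then nonzero rationals with denominators $m_0^{O(1)}$. So (a) holds with $D=m_0^{O(1)}$. In particular, two lines meet only if they share a vertex.

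**Proof of (b).** Give a line the colour $c(u,\alpha)+\kappa_2\pmod q$.

At a left vertex, two lines of the same colour have the same $\kappa_2$ and different $\theta$. If their $\kappa_1$ differ, then $|\Delta s_1|\ge0.8/q$ and $|\Delta s_2|\le0.2/q$. Otherwise $|\Delta(\theta^2)|\le2|\Delta\theta|$ and $\sigma=o(1/(qT))$ give $|\Delta s_2|\le3|\Delta s_1|$.

At a right vertex, $\kappa$ is fixed, so two lines of the same colour come from the same perfect strategy. They have the same $\beta$, and hence the same $s^*$. By (8), $|\Delta s_2|=O(\epsilon_2)$, whereas $|\Delta s_1|>T\epsilon_2$.

### 5.3 Proof of (c)

Let $\mathcal F$ be a $\Lambda$-thin subfamily. At a left vertex, slopes with different $\kappa$ are at least $1/(2q)$ apart. Their projections onto the unit vector in the definition of thinness are thus $1/(2q\Lambda)$ apart. So $\mathcal F$ uses $O(\Lambda q)$ values of $\kappa$ there.

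At a right vertex, all slopes lie within $O(\sigma)$ of one another, and different values of $h(\beta)$ give slopes at least $\sigma/(2H)$ apart. So $\mathcal F$ uses $O(\Lambda H)$ values of $h(\beta)$ there.

A *list assignment* gives each left vertex $O(\Lambda q)$ values of $\kappa$ and each right vertex $O(\Lambda H)$ hash values, with the constants just obtained. It *accepts* a sample if $\kappa$ and $h(\beta)$ are listed at the respective vertices.

**Lemma 6.** If $G$ is far, every list assignment accepts a random sample with probability $O(1/(q\Lambda^2))$.

The lemma implies (c). There are at most $2^{q^6W}$ list assignments. By Chernoff's bound, a fixed one accepts at least $m_0/(2q\Lambda)$ of our samples with probability at most $2^{-q^7W/(2\Lambda)}$. So with probability $1-o(1)$ none does, and then $|\mathcal F|<m/(q\Lambda)$.

*Proof of Lemma 6.* Let $a_{u\alpha\kappa}(P)$ indicate that the left vertex $(u,\alpha,\text{cell of }P)$ lists $\kappa$. Then
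$$\mathbb E_\kappa\,a_{u\alpha\kappa}(P)\lesssim\Lambda/q.\tag{9}$$

For fixed $v,\kappa,\beta$, let $g_{\theta h}(Q)$ be the fraction of $j$ for which the right vertex $(v,\kappa,\theta,h,j,\text{cell of }Q)$ lists $h(\beta)$. Extend it by zero outside the unit square, and put
$$f_{v\kappa\beta}(\lambda,p)=\mathbb E_{\theta,h}\,g_{\theta h}\big(p-\lambda s_{\kappa\theta}-\lambda\sigma h(\beta)\big).$$
The acceptance probability is
$$\mathbb E_{u,v,\alpha,\kappa}\int_{[1,2]\times[0,5]^2}a_{u\alpha\kappa}(P)\,f_{v\kappa\pi_{uv}(\alpha)}(P)\,dP.\tag{10}$$

*Step 1: removing the small shift.* Define $\tilde f$ like $f$, but without the term $\lambda\sigma h(\beta)$. We claim that
$$\|f-\tilde f\|_{L^2([1,2]\times\mathbb R^2)}^2\lesssim1/T.$$
By convexity we may fix $h$. By Plancherel's theorem, we must then bound
$$\int_{\mathbb R^2}\int_1^2\big|e^{-i\lambda\sigma\xi\cdot h(\beta)}-1\big|^2\,\Big|\mathbb E_\theta\,\hat g_{\theta h}(\xi)e^{-i\lambda\xi\cdot s_{\kappa\theta}}\Big|^2d\lambda\,d\xi.$$
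For $|\xi|\le T^5$, the first factor is $O(T^{-10})$.

For $|\xi|>T^5$ and fixed $\theta$, at most two values $\theta'$ satisfy $|\xi\cdot(s_{\kappa\theta}-s_{\kappa\theta'})|\le T$. Otherwise, interpolating this quadratic polynomial in $\theta'$ at three points would give $|\xi|\lesssim qT^3$. For all other $\theta'$, the two exponentials have inner product $O(1/T)$ in $L^2[1,2]$. By Schur's test, the inner integral is $O(T^{-1}\mathbb E_\theta|\hat g_{\theta h}(\xi)|^2)$.

Since $\|g_{\theta h}\|_2\le1$, the claim follows. Replacing $f$ by $\tilde f$ therefore changes (10) by $O(q^{-5})$.

*Step 2: few heavy labels.* Fix $\kappa$ and $P$, and put $\omega=\Lambda^{-3}$. Call $\beta$ *heavy* for $v$ if $\tilde f_{v\kappa\beta}(P)>\omega$. We claim that each $v$ has fewer than $H^2$ heavy labels.

Suppose instead that we have $H^2$ of them. By pairwise independence, the expected number of ordered pairs of these labels with equal hash values is at most $2H^2$. In the definition of $\tilde f$, the right vertex does not depend on $\beta$, and it lists $O(\Lambda H)$ hash values. By Cauchy–Schwarz, the sum of $\tilde f_{v\kappa\beta}(P)$ over our labels is $O(\sqrt{\Lambda H\cdot H^2})$. This sum exceeds $\omega H^2$, so $H\lesssim\Lambda^7$, a contradiction.

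*Step 3: few good labels.* Call $(u,\alpha)$ *good* if, given $u$, the label $\pi_{uv}(\alpha)$ is heavy for $v$ with probability greater than $\omega$. Let $n_u$ be the number of good labels of $u$.

Let the first prover answer a good label whenever one exists, and let the second answer a random heavy label. The bound on the value of the game gives
$$\Pr_u[n_u>0]\le2^{-c_1r}H^2/\omega.$$

Put $k=\lceil\log_2(2H^2/\omega^2)\rceil=\Theta(\varepsilon r)$. Two labels of $u$ that differ in at least $k$ coordinates have the same projection with probability at most $2^{-k}$. The number of labels within Hamming distance $k$ of a given label is $V=2^{O(\varepsilon\log(1/\varepsilon))r}$. Cauchy–Schwarz over the heavy labels gives
$$(\omega n_u)^2\le H^2\,\mathbb E_v\#\{(\alpha,\alpha')\text{ both good}:\pi_{uv}(\alpha)=\pi_{uv}(\alpha')\}\le H^2n_u(2^{-k}n_u+V).$$
Hence $n_u\le2H^2V/\omega^2$. For sufficiently small $\varepsilon$, it follows that
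$$\Pr_{u,\alpha}[(u,\alpha)\text{ is good}]\le\frac{2^{1-c_1r}H^4V}{q\,\omega^3}\le\frac1{q\Lambda^2}.$$

This holds for every $\kappa$ and $P$, so the good pairs contribute $O(1/(q\Lambda^2))$ to (10). Every other pair satisfies $\mathbb E_v\tilde f_{v\kappa\pi_{uv}(\alpha)}(P)\le2\omega$. By (9), these pairs contribute $O(\omega\Lambda/q)=O(1/(q\Lambda^2))$. ∎

This proves Proposition A and completes the proofs of Theorems 1 and 2.
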